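\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ga{\mathfrak{a}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gn{\mathfrak{n}}
\def\gs{\mathfrak{s}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{A Direct Proof of Wolf's Theorem on Bounded Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J. A. Wolf: if an exponential
solvable Lie group $S$ is a transitive group of isometries of a metric
space with compact closed balls, then every isometry of bounded
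displacement lies in the center of $S$. The published proof, as completed
by Yu.~G. Nikonorov, depends on a result of M. Moskowitz. Once the isometry
group is known to be a Lie group, our proof rests on Lie's theorem,
uniqueness of geodesics, and the fact that a bounded polynomial is
constant. We also deduce Wolf's characterization of the homogeneous
quotients of these spaces.
\end{abstract}

\section{Introduction}\label{sec1}

The {\em displacement function} of an isometry $g$ of a metric space
$(M,d)$ is $\delta_g(x)=d(x,gx)$. One calls $g$ {\em bounded} if $\delta_g$
is bounded, and {\em Clifford--Wolf} (CW) if $\delta_g$ is constant. Much
of the interest in these isometries comes from a question of Wolf.

\begin{quote}
{\bf Homogeneity Conjecture.} A Riemannian quotient $\Gamma\backslash M$ of
a connected, simply connected, homogeneous Riemannian manifold is
homogeneous exactly when all elements of $\Gamma$ are CW.
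\end{quote}

\noindent
This holds for symmetric spaces \cite{W1962}, for manifolds of nonpositive
curvature \cite{W1964}, and in many other cases surveyed in \cite{W2023}.
It fails in general: see Z. Yan and H. Zhang \cite{YZ2026}, who also report
earlier counterexamples of Xu and Deng.
\smallskip

In \cite[Theorem 2.5]{W2017} Wolf considered metric spaces with a
transitive exponential solvable group $S$ of isometries. His theorem says
that the full isometry group is a Lie group $G=SK$, with compact isotropy
subgroup $K$, and that every bounded isometry is a central element of $S$.
The Conjecture for these spaces follows \cite[Theorem 3.1]{W2017}.
Compactness of closed balls is a tacit hypothesis there. It is used in the
proof of \cite[Lemma 2.2]{W2017}, and the theorem is false without it
(Remark \ref{needed}).
\smallskip

Here we give a simpler proof. Write the bounded isometry as $g=sk$ with
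$s\in S$ and $k\in K$. Wolf treats $s$ first, and so has to pass from
boundedness of $sk$ to boundedness of $s$. That is delicate, since $K$ need
not normalize $S$. We avoid the step by showing directly that $k=1$. The
differential of $k$ is trivial on $[\gs,\gs]$ because $g$ centralizes that
subalgebra. It is trivial on the orthogonal complement because the
geodesics in those directions project to straight lines in the vector group
$S/[S,S]$. No result of Moskowitz or of Tits is needed, nor any structure
theory of $G$, and one eigenvalue lemma replaces the three lemmas of
\cite{W2017}.
\smallskip

Section \ref{sec2} contains this proof; the result is Theorem
\ref{central}. Section \ref{sec3} derives the theorem on quotients, again
for metric spaces.
\bigskip

\centerline{\Large\bf Historical Note}
\bigskip

Nikonorov and Xu noticed that the passage from $sk$ to $s$ was not
justified in \cite{W2017}. Nikonorov completed the argument with the help
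of a result of Moskowitz, and Wolf published this as a correction
\cite{W2022}. That is the closest earlier work; our comparison with it
relies on the account of the modification given in its opening paragraph.
\smallskip

The individual tools below are not new. The study of bounded isometries
through relatively compact conjugacy classes goes back to J. Tits
\cite{T1964}. Bounded polynomials are used inside $\gs$ in
\cite[Lemmas 2.3 and 2.4]{W2017}, and Xu and Nikonorov \cite{XN2019} use
them to show that a bounded Killing field commutes with the nilradical of
$\gg$. Our Step 1 is a variant of that argument. Lemma \ref{orbit} sharpens
\cite[Lemma 2.4]{W2017}, and its proof starts with the easy half of the
Dixmier--Saito criterion for exponential groups (see \cite{D1957}).
V. Kivioja and E. Le Donne \cite{KL2017} study metric isometries by means of
an auxiliary Riemannian metric, as we do in Step 3. Testing a bounded
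isometry on geodesics is the method of \cite{W1964}.

\section{Bounded Isometries and Exponential Solvable Groups}\label{sec2}

We write $\gg,\gk,\gs$ for the Lie algebras of $G,K,S$. Actions are
continuous, and the isometry group $I(M,d)$ has the compact--open topology.

\begin{definition}
An {\em exponential solvable} group is a solvable Lie group $S$ for which
$\exp:\gs\to S$ is a diffeomorphism. A metric space is {\em proper} if all
its closed balls $B_r(x)$ are compact.
\end{definition}

Like Wolf, we take the Lie structure of the isometry group from the
classical theorems of van Dantzig--van der Waerden \cite{vDvW1928} and
Montgomery--Zippin \cite[\S6.3]{MZ1955}. Together they give the following.

\begin{quote}
{\bf (L)} Let $(M,d)$ be a metric space that is a connected topological
manifold, and suppose that $G=I(M,d)$ is transitive. Then $G$ is a Lie
group, each isotropy subgroup $K$ is compact, and the orbit map
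$G/K\to M$ is a homeomorphism.
\end{quote}

If an isometry $g$ commutes with a transitive group $S$ of isometries, then
$\delta_g(ux)=d(ux,ugx)=\delta_g(x)$ for all $u\in S$. Thus
\begin{equation}\label{commute}
\text{an isometry commuting with $S$ is CW, and is trivial if it fixes a point.}
\end{equation}

\begin{lemma}\label{orbit}
Let $S$ be exponential solvable, $s\in S$ and $\eta\in\gs$. If
$\{\Ad(s)^n\eta\mid n\in\Z\}$ is bounded, then $\Ad(s)\eta=\eta$.
\end{lemma}

\begin{proof}
Write $s=\exp\xi$. Up to left translation, the differential of $\exp$ at
$\nu$ is $(1-e^{-\ad\nu})/\ad\nu$. So $\ad\xi$ has no eigenvalue $ib$ with
$0\ne b\in\R$, for otherwise $\exp$ would be singular at $\nu=2\pi\xi/b$.
The vectors with bounded orbit form an $\ad\xi$--invariant subspace
$V\subset\gs$. If $\lambda$ is a complex eigenvalue of $\ad\xi$ on $V$, then
$\{e^{n\lambda}\mid n\in\Z\}$ is bounded, so $\lambda$ is imaginary, so
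$\lambda=0$. Hence $\Ad(s)^n\eta=e^{n\ad\xi}\eta$ is a polynomial in $n$.
Being bounded, it is constant.
\end{proof}

\begin{theorem}[Wolf]\label{central}
Suppose that an exponential solvable group $S$ has an effective,
transitive, isometric action on a locally compact metric space $(M,d)$. Let
$K$ be the isotropy subgroup of $G=I(M,d)$ at a point $x_0$.
\begin{itemize}
\item[\rm(a)] $G$ is a Lie group, $K$ is compact, $G=SK$, and
$S\cap K=\{1\}$.
\item[\rm(b)] If $g\in G$ satisfies $\delta_g\leqq r$ and $B_r(x_0)$ is
compact, then $g$ lies in the center of $S$. In particular, when $(M,d)$ is
proper, every bounded isometry lies in the center of $S$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Being locally compact, $M$ is homeomorphic to a coset space of $S$
\cite[Ch.~II, Theorem 3.2]{H1978}, so it is a connected manifold. By (L),
$G$ is a Lie group, $K$ is compact, and $M=G/K$. Transitivity gives $G=SK$.
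The homomorphism $S\to G$ is continuous and injective, so $\gs\subset\gg$.
If $s\in S\cap K$, the powers of $\Ad(s)$ are bounded. Then $s$ commutes
with $S$ by Lemma \ref{orbit}, and $s=1$ by \eqref{commute}.
\smallskip

(b) By (a), $u\mapsto ux_0$ is a diffeomorphism of $S$ onto $M=G/K$, and
$\gg=\gs\oplus\gk$ as vector spaces. Thus
$C=\{u\in S\mid ux_0\in B_r(x_0)\}$ is compact. Since
$d(x_0,u^{-1}gux_0)=\delta_g(ux_0)\leqq r$, we have
\begin{equation}\label{conj}
u^{-1}gu\in CK\quad\text{for all }u\in S.
\end{equation}
Put $\gn=[\gs,\gs]$, and write $g=sk$ with $s\in S$ and $k\in K$.
\smallskip

{\em Step 1: $\Ad(g)$ is the identity on $\gn$.}
Let $\xi\in\gn$. By Lie's theorem $\ad(\gs)$ is triangular on the
complexification of $\gg$, so $\ad\xi$ is nilpotent on all of $\gg$. Hence
$e^{-t\ad\xi}\Ad(g)e^{t\ad\xi}$ is a polynomial in $t$. It is bounded by
\eqref{conj}, so it is constant. Thus $\Ad(g)$ commutes with $\ad\xi$, which
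means that $\zeta=\Ad(g)\xi-\xi$ is central in $\gg$. Consequently
\[
\exp(t\zeta)=\exp(-t\xi)\,g\exp(t\xi)\,g^{-1}\in CKg^{-1}
\quad\text{for all }t\in\R.
\]
Write $\zeta=\sigma+\kappa$ with $\sigma\in\gs$ and $\kappa\in\gk$. Then
$\exp(t\sigma)x_0=\exp(t\zeta)\exp(-t\kappa)x_0=\exp(t\zeta)x_0$ stays in a
compact set. As $\nu\mapsto\exp(\nu)x_0$ is a homeomorphism $\gs\to M$, we
get $\sigma=0$. Now every $\exp(t\zeta)$ fixes $x_0$ and commutes with $S$,
so $\zeta=0$ by \eqref{commute}.
\smallskip

{\em Step 2: $\Ad(k)$ is the identity on $\gn$.}
Since $k=s^{-1}g$, Step 1 shows that $\Ad(k)=\Ad(s^{-1})$ on the
$\Ad(S)$--invariant subspace $\gn$. The integer powers of this operator on
$\gn$ are bounded because $K$ is compact. By Lemma \ref{orbit} it is the
identity.
\smallskip

{\em Step 3: $k=1$.}
As $K$ is compact, we can choose a $G$--invariant Riemannian metric on $M$.
It is a left--invariant metric on $S\cong M$. Let $\ga$ be the orthogonal
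complement of $\gn$ in $\gs\cong\gg/\gk=T_{x_0}M$. The differential $k_*$ of
$k$ at $x_0$ is orthogonal, and is the identity on $\gn$ by Step 2, so it
preserves $\ga$.

Let $\xi\in\ga$. The Koszul formula for left--invariant fields gives
$\langle\nabla_\xi\xi,\eta\rangle=\langle[\eta,\xi],\xi\rangle=0$ for all
$\eta\in\gs$. So $\exp(t\xi)x_0$ is the geodesic with initial velocity
$\xi$. The same applies to $k_*\xi\in\ga$, and therefore
$k\exp(t\xi)x_0=\exp(tk_*\xi)x_0$. Taking $u=\exp(t\xi)$ in \eqref{conj} and
evaluating at $x_0$, we obtain
\[
\exp(-t\xi)\,s\,\exp(tk_*\xi)\in C\quad\text{for all }t\in\R.
\]
The orthogonal projection $\gs\to\ga$ kills brackets and $S$ is simply
connected, so the projection integrates to a homomorphism
$p:S\to(\ga,+)$. Applying $p$, we see that $p(s)+t(k_*\xi-\xi)$ is bounded
in $t$, so $k_*\xi=\xi$. Thus $k_*$ is the identity on $\gn+\ga=\gs$. An
isometry of a connected Riemannian manifold is determined by its value and
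differential at one point, so $k=1$.
\smallskip

Now $g\in S$, say $g=\exp\eta$. By \eqref{conj} its $S$--conjugates lie in
$CK\cap S=C$, so $\Ad(S)\eta$ lies in the compact set
$\exp^{-1}(C)\subset\gs$. By Lemma \ref{orbit}, $\Ad(S)$ fixes $\eta$. Hence
$g$ is central in $S$.
\end{proof}

\begin{corollary}\label{CW}
In Theorem \ref{central} let $(M,d)$ be proper. Then the set of bounded
isometries, the set of CW isometries and the center of $S$ coincide, and
form a normal subgroup of $G$.
\end{corollary}

\begin{proof}
Central elements of $S$ are CW by \eqref{commute}, CW isometries are
bounded, and bounded isometries are central in $S$ by the theorem.
Conjugation in $G$ preserves boundedness.
\end{proof}

\begin{remark}\label{needed}
Connected homogeneous Riemannian and reversible Finsler manifolds are
proper, by the Hopf--Rinow theorem. For general metrics the compactness
hypotheses cannot be dropped, even when $S=\R$.

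If $M=\R$ with $d(x,y)=\min(|x-y|,1)$, then $x\mapsto-x$ is a bounded
isometry outside $S$. So (b) needs a compact ball. Next let $M$ be a dense
one--parameter subgroup of a flat $2$--torus, with the distance of the
torus. Then $S$ is its own centralizer in $G$, hence closed, and as a
subspace of $G$ it is homeomorphic to $M$. Since $M$ is not locally compact,
neither is $G$. So (a) needs local compactness.
\end{remark}

\section{Application to Homogeneous Quotients}\label{sec3}

Let $(M,d)$ and $S$ be as in Theorem \ref{central}, with $(M,d)$ proper. Let
$\Gamma\subset I(M,d)$ act freely and properly discontinuously. The
projection $\psi:M\to M'=\Gamma\backslash M$ is then a locally isometric
covering for the quotient metric
$d'(\psi x,\psi y)=\min_{\gamma\in\Gamma}d(x,\gamma y)$. In the Riemannian
case the next result follows at once from Corollary \ref{CW} and Wolf's
observation \cite{W1960} that the deck transformations over a homogeneous
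quotient are CW. We adapt his lifting argument so that it also covers
metrics that are not given by lengths of paths.

\begin{theorem}[Wolf]\label{coverings}
In this setting, the following are equivalent.
\begin{itemize}
\item[\rm1.] Every element of $\Gamma$ is bounded.
\item[\rm2.] Every element of $\Gamma$ is CW.
\item[\rm3.] $\Gamma$ is a discrete subgroup of the center of $S$.
\item[\rm4.] $(M',d')$ is homogeneous.
\item[\rm5.] $\Gamma$ is discrete and central in $S$, and $S/\Gamma$ is a
transitive group of isometries of $(M',d')$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions 1, 2 and 3 are equivalent by Corollary \ref{CW}. Under 3 the
action of $S$ descends to $M'$, so $3\Rightarrow5\Rightarrow4$. We assume 4
and prove 1.

Since $M'$ is a homogeneous manifold, there is $a>0$ such that every loop
in a ball of radius $a$ is null--homotopic in $M'$. Since $M$ is a
homogeneous manifold, there is $\varepsilon>0$ such that any $x,y\in M$ with
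$d(x,y)<2\varepsilon$ are joined by a path in $B_a(x)$. If $y=\gamma x$ with
$\gamma\in\Gamma$, that path projects to a null--homotopic loop, so
$\gamma=1$. Thus $\delta_\gamma\geqq2\varepsilon$ for $\gamma\ne1$, and
$d(x,y)=\varepsilon$ implies $d'(\psi x,\psi y)=\varepsilon$. By continuity,
a path in $M$ whose projection has diameter less than $\varepsilon$ has its
endpoints less than $\varepsilon$ apart.

By (L), the identity component of $I(M',d')$ is a Lie group transitive on
$M'$. Its action lifts to a transitive action on $M$ of its universal
covering group $H$. Being connected and normalizing the discrete group
$\Gamma$, the group $H$ commutes with $\Gamma$. Given $\gamma\in\Gamma$,
take a path from $x_0$ to $\gamma x_0$ and cut it into finitely many pieces,
say $m$, whose projections have diameter less than $\varepsilon$. Its image
under any $h\in H$ has the same property and joins $hx_0$ to $\gamma hx_0$.
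Hence $\delta_\gamma\leqq m\varepsilon$ on all of $M$.
\end{proof}

\end{document}
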